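# Parallel Weighted Random Sampling with Constant-Time Preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hübschle-Schneider and Sanders construct alias tables for $n$ weighted items with linear work and logarithmic span on a CREW PRAM. We show that, with concurrent writes, linear work and *constant* span suffice to build a data structure that, with high probability, samples exactly from the given distribution in constant expected time. We also determine the optimal span of linear-work preprocessing under three stricter requirements. If the data structure must never be wrong, it is $\Theta(\alpha(n))$, where $\alpha$ is the inverse Ackermann function. If queries must take constant time in the worst case, it is $\Theta(\log n/\log\log n)$ for integer weights, and ordinary alias tables attain this bound. Without concurrent writes it is $\Theta(\log n)$, and concurrent reads are not needed.

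## 1 Introduction

The basic problem of weighted random sampling is to preprocess items $1..n$ with positive weights $w_i$ so that a query returns item $i$ with probability $w_i/W$, where $W=\sum_i w_i$. Alias tables answer such queries in constant time. Hübschle-Schneider and Sanders [12, Theorem 1] build them with work $\Theta(n)$ and span $\Theta(\log n)$ on a CREW PRAM. This paper asks how far the span can be reduced while the work stays linear.

A *sampler* is a data structure together with a randomized sequential query procedure that only reads it. It is *exact* if the query returns $i$ with probability precisely $w_i/W$, taken over the random choices of the query alone. Repeated queries then yield independent samples. We distinguish three guarantees:

- **Worst case:** The sampler is exact and every query takes constant time.
- **Las Vegas:** The sampler is exact for every outcome of the preprocessing. With high probability, its expected query time is constant.
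- **Monte Carlo:** With high probability, the sampler is exact and has constant expected query time.

Table 1 lists the results. The last row is the main one. The other rows show that constant span becomes impossible if we give up concurrent writes, require worst-case query time, or forbid preprocessing errors.

**Table 1.** Optimal span of preprocessing with $O(n)$ work, for weights of $O(\log n)$ bits.

| PRAM | Guarantee | Span | Upper bound | Lower bound |
|---|---|---|---|---|
| EREW, CREW | any of the three | $\Theta(\log n)$ | §4 | §7.1 |
| CRCW | worst case | $\Theta(\log n/\log\log n)$ | §4 | §7.2 |
| CRCW | Las Vegas | $\Theta(\alpha(n))$ | §6 | §7.3 |
| CRCW | Monte Carlo | $\Theta(1)$ | §5 | trivial |

**Outline and Contributions.** Sections 2 and 3 cover tools and related work. Section 4 obtains faster alias table construction from known primitives. Section 5 achieves constant span. It places almost all items in a table and treats the rest as edges of an expander, where the queries determine their positions on demand. Section 6 adds a test to the queries that compensates exactly for any preprocessing error. Section 7 proves the lower bounds, and Section 8 concludes.

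## 2 Preliminaries

### 2.1 Models and Basic Tools

Our PRAMs have words of $O(\log n)$ bits. A processing element (PE) can do arithmetic, shift, compute $\lfloor\log x\rfloor$, or draw a uniform integer from a given range in unit time. Logarithms are binary. Weights are integers that fit in a word. All upper bounds except Theorem 4(ii) also hold for real weights, given unit-cost real operations and uniform variates as in [12].

The CRCW algorithms let an arbitrary writer win a conflict. The lower bounds hold even if the PE with the smallest index wins. We assume that $n$ is large. *With high probability* (w.h.p.) means with probability at least $1-n^{-c}$ for any constant $c$ fixed in advance.

Let $A_1(a)=2a$, and let $A_{r+1}(a)=A_r^{(a)}(a)$, where the superscript denotes iteration. Define $\alpha(n)=\min\{r:A_r(2)\ge n\}$. For $a\ge2$, $A_r(a)$ increases in both arguments, and
$$A_2(a)=a2^a,\qquad A_3(a)\ge a^4,\qquad A_{r+1}(a)\ge A_r(A_r(a))\ge A_r(a+1).$$

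A CRCW PRAM finds the maximum of $k$ numbers in constant time with $k^2$ PEs. It finds the maximum of $n$ numbers in constant time w.h.p. with $O(n)$ PEs (the one-dimensional case of [1]), and it can verify the answer in constant time. We also use the following standard technique.

**Lemma 1.** *Let $f_1,\dots,f_\ell$ be maps on a set of $\sigma$ states, each computable in constant time, where $\ell,\sigma\le\log^{O(1)}n$. For any fixed $\varepsilon>0$, a CRCW PRAM can tabulate all compositions $f_i\circ\dots\circ f_1$ with constant span and $O(n^\varepsilon)$ work.*

*Proof.* Cut the sequence into segments of $\lceil\sqrt{\log n}\rceil$ maps. For each segment and start state there are $n^{o(1)}$ candidate state sequences. Check all transitions of all candidates in parallel, so that only the true sequence survives. This tabulates the prefixes of each segment. Recurse on the segment maps and combine the results. The recursion has constant depth. ∎

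In particular, Lemma 1 yields prefix sums of polylogarithmically many integers of polylogarithmic size.

### 2.2 Bucket Tables with Rejection

A *bucket table* consists of $h=O(\log n)$ arrays. All buckets of array $a$ have the same capacity $c_a$, and $M_a$ denotes their total capacity. A bucket is empty or holds one item of weight at most $c_a$. No item occurs twice.

Put $u=\max_a M_a/h$, $e_a=\lceil M_a/u\rceil\le h$, and $M=u\sum_a e_a$. Then
$$\sum_a M_a\le M\le 2\sum_a M_a. \tag{1}$$
By Lemma 1, we can build in constant time a directory with $e_a$ entries pointing to array $a$.

A *trial* picks a uniform directory entry, pointing to array $a$, say, and continues with probability $M_a/(e_au)$. It then reads a uniform bucket of that array. If the bucket holds item $i$, the trial returns $i$ with probability $w_i/c_a$. In all other cases it rejects. Each stored item is thus returned with probability exactly $w_i/M$. If all items are stored, repeating trials gives an exact sampler that needs $M/W$ trials in expectation.

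### 2.3 Estimating Group Sizes

For $j\ge1$, *group $j$* consists of the items with weight in $(2^{j-1},2^j]$. Constant-time estimation of sums is known [8]. We prove the version that we need.

**Lemma 2.** *Given the maximum weight $w_{\max}$, constant span and linear work suffice to rescale the weights by a common factor and compute integers $m_j\ge0$ with the following properties. Always, all weights lie in $(0,2^{\lfloor\log n\rfloor}]$ and $\sum_j m_j2^j\le n$. W.h.p., $n/36\le W\le n$ and every group $j$ has at most $m_j$ items.*

*Proof.* Let $J=\lceil\log n\rceil$ and $H=J^2$. For $k\in0..J$, let $I_{k,0}$ be the set of items with $\lfloor\log(w_{\max}/w_i)\rfloor=k$, and let $n_k$ be its size. Each such item independently joins at most one further set, namely $I_{k,t}$ with probability $2^{-t}$ for $t\in1..J+1$.

We count each of these sets $I$ as follows. Its members mark random cells in an array of size $\lceil\sqrt n\rceil$. In each of $H$ independent parallel experiments, the marked cells then mark random cells in a fresh array of size $H^2$. We count those marks by Lemma 1. We repeat all this a constant number of times and keep the largest count. The total work is $O(n)$.

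The count never exceeds $|I|$. Any $\min(|I|,H)$ fixed members are separated in the first array with probability at least $1-H^2/\sqrt n$. They then stay separated in each experiment with probability at least $1/2$. So w.h.p. the count is at least $\min(|I|,H)$. Hence we recognize the sets of size below $H$ and know their sizes.

Take the first $t$ for which $I_{k,t}$ has count below $H$, and let $\hat n_k$ be $2^{t+1}$ times that count (or zero if there is no such $t$). If $n_k<H$, then $\hat n_k=2n_k$. Otherwise, by Chernoff bounds, w.h.p. every $|I_{k,t}|$ with expectation at least $H/8$ is within a factor of two of its expectation. Some level has expectation in $[H/8,H/4)$, so the search stops there at the latest. Thus $n_k\le\hat n_k\le4n_k$.

The rounding in (1) overestimates $w_{\max}+\sum_k\hat n_k2^{-k}w_{\max}$ by a factor between one and two. Call the result $\hat W$. The items with $k>J$ have total weight at most $w_{\max}$, so w.h.p. $W\le\hat W\le18W$. Rescale so that $w_{\max}$ is a power of two and $\hat W\in(n/2,n]$. Every nonempty group is now one of the sets $I_{k,0}$. Let $m_j$ be the corresponding $\hat n_k$, or zero if $2^j>w_{\max}$. Then $\sum_j m_j2^j\le\hat W\le n$. ∎

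### 2.4 Expanders

Let $N=q^2$. On $\mathbb Z_q^2$, consider the four maps that send $(x,y)$ to
$$(x+2y,y),\quad(x+2y+1,y),\quad(x,y+2x),\quad(x,y+2x+1),$$
together with their inverses. They define the 8-regular Margulis–Gabber–Galil graph, whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ [11, Theorem 8.2].

Let $G(N,k)$ be its $k$-th power. For each vertex $v$ and each word of $k$ maps, it has a directed edge from $v$ to the image of $v$. All indegrees and outdegrees equal $8^k$. Since $(5\sqrt2/8)^6<1/2$, the expander mixing lemma bounds the number $e(X,Y)$ of edges from $X$ to $Y$ by
$$\left|\frac{e(X,Y)}{8^k}-\frac{|X||Y|}{N}\right|\le2^{-k/6}\sqrt{|X||Y|}. \tag{2}$$

**Lemma 3.** *Let $N\le n$ and $k\le\frac{13}{200}\log n$. After preprocessing with constant span and $O(\sqrt n)$ work, any edge of $G(N,k)$ can be followed in either direction in constant time.*

*Proof.* A word defines an affine map over $\mathbb Z$ with determinant one and coefficients of absolute value at most $4^k$. For each word, Lemma 1 computes this map modulo every integer up to $\lceil\log n\rceil$. These residues determine the coefficients, because $\operatorname{lcm}(1,\dots,m)\ge2^m$ for $m\ge7$ [18]. We find each coefficient by testing all candidates in parallel. The work is $8^k(4^k+n^\varepsilon)\log^{O(1)}n=O(\sqrt n)$. A tabulated map can be applied or inverted in constant time. ∎

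## 3 Related Work

**Alias tables.** The alias method is due to Walker [23], and Vose [22] gives a linear-time construction. The parallel algorithm of [12] was later adapted to GPUs [14]. We know of no published sublogarithmic construction. Section 4 uses the closed form for table entries given by Liu et al. [15]. Prefix sums and merging are already combined in the distributed algorithm of [12]. Grouping weights by powers of two and using rejection is also standard [12, 17].

**Very fast parallel algorithms.** Gil, Matias, and Vishkin [8] and Bast and Hagerup [3] solve load balancing and space allocation with linear work and span $O(\log^*n)$. Using these results to give each item about $nw_i/W$ buckets leads to samplers with that span. This is the best bound we can extract from the literature. Load balancing itself needs $\Omega(\log^*n)$ expected time with $n$ PEs [16], so we avoid computing a complete allocation.

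The placement steps of Section 5.1 follow the random scattering methods of [3, 8]. Treating items as edges comes from cuckoo hashing [19]. Solving small residual components at query time is familiar from local computation algorithms [20]. Section 6 adapts the recursion behind the prefix circuits of [4].

**Lower bounds.** Section 7.2 combines the switching lemma [10] with a dimension argument from [2]. Section 7.3 uses a random adversary in the spirit of MacKenzie [16]. Its separation of rarely and frequently read cells is in the spirit of the $\Omega(\alpha(n))$ bound for chaining by Chaudhuri and Radhakrishnan [5].

## 4 Alias Table Construction (Worst Case)

Put $x_i=nw_i$, so that each of the $n$ buckets has capacity $W$. Bucket $i$ must be divided between item $i$ and one alias such that every item $i$ receives $x_i$ in total. Items with $x_i=W$ fill their own buckets.

Let $\ell_1,\dots,\ell_a$ be the items with $x_i<W$, and let $h_1,\dots,h_b$ be those with $x_i>W$. Define
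$$D_r=\sum_{i\le r}(W-x_{\ell_i}),\qquad E_s=\sum_{i\le s}(x_{h_i}-W),\qquad o_s=\min\{D_r:D_r\ge E_s\}-E_s.$$
We have $D_a=E_b$, $o_0=o_b=0$, and $0\le o_s<W$. The buckets are filled as follows:

- Bucket $\ell_r$ gives $x_{\ell_r}$ to its own item. The rest goes to $h_s$, where $E_{s-1}\le D_{r-1}<E_s$.
- Bucket $h_s$ gives $W-o_s$ to its own item. If $s<b$, the rest goes to $h_{s+1}$.

**Theorem 4.** *An alias table can be built deterministically with $O(n)$ work and*

*(i) span $O(\log n)$ on an EREW PRAM, or*

*(ii) span $O(\log n/\log\log n)$ on a CRCW PRAM, for weights of $O(\log n)$ bits.*

*Proof.* Item $\ell_r$ receives $x_{\ell_r}$. The shares of $h_s$ in the buckets $\ell_r$ telescope to $(E_s+o_s)-(E_{s-1}+o_{s-1})$. It also receives $W-o_s$ from its own bucket and $o_{s-1}$ from its predecessor. The sum is $W+E_s-E_{s-1}=x_{h_s}$.

Prefix sums give $W$, the two item lists, and the increasing sequences $D$ and $E$. Merge $D$ and $E$, putting entries of $E$ first in case of ties. To fill the buckets, each entry only needs the next entry of the other sequence.

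On an EREW PRAM, merging takes linear work and logarithmic span [9]. Scans then distribute $W$ and the successor entries without concurrent reads. On a CRCW PRAM, prefix sums of $O(\log n)$-bit integers take span $O(\log n/\log\log n)$ [6], and merging takes span $O(\log\log n)$ [13], both with linear work. The ranks in the merged sequence identify the successors. ∎

## 5 Preprocessing with Constant Span (Monte Carlo)

We compute $w_{\max}$, apply Lemma 2, and build a bucket table. Fix a sufficiently large constant $j_0\ge32$. One array has $n$ buckets of capacity $2^{j_0}$. Its $i$-th bucket holds item $i$ if $w_i\le2^{j_0}$.

The groups $j_0<j\le\log n$ are processed in parallel. For group $j$, write
$$L=2^j,\qquad m=m_j+\lceil n/L^2\rceil.$$
All buckets for this group have capacity $L$. Summing over the groups gives $\sum mL\le4n$, and in particular $m\le4n/L$. A group is *huge* if $L>n^{1/200}$, and *moderate* otherwise.

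### 5.1 Placing Most Items

Let $Q=2^{\lfloor j/6\rfloor}$ and $r=\min(m,\log Q)$. A *hashing round* uses $\lceil m/r\rceil$ bins. Each bin has $Q$ auxiliary cells and $144r$ buckets, so there are at most $288m$ buckets.

1. Each unplaced item writes its index to a random cell of a random bin.
2. Each bin draws $Q$ independent random maps from its cells to its buckets. Using $Q^3$ PEs, it finds one that is injective on the occupied cells, if there is one.
3. If a bin found such a map, it moves the items in its cells to their buckets.

A huge group executes a sufficiently large constant number of hashing rounds, each with a fresh array.

A moderate group executes one hashing round, followed by a *dart round*. The dart round uses a sufficiently large constant number $D$ of arrays with $m$ buckets each. Every unplaced item writes its index to an independent random bucket in each array. It stays in the first array where its write succeeded and erases its other copies. The items that are still unplaced are called *leftovers*.

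### 5.2 Storing the Leftovers Implicitly

For a moderate group, let $d=L^{39}=8^{13j}$, and let $N$ be the smallest power of four with $Nd\ge n$. Number the vertices and words of $G(N,13j)$ from zero. Identify item $i$ with the edge that leaves vertex $\lfloor(i-1)/d\rfloor$ along word $(i-1)\bmod d$. The leftovers of the group form a subgraph, whose edge directions we ignore when speaking of components.

The only remaining preprocessing is that each leftover records its status and sets a *flag* at both of its endpoints.

We add a *virtual array* to the table. It has $\theta=2d/L^2$ buckets $(v,0),\dots,(v,\theta-1)$ for each vertex $v$. It is not stored. Instead, a query evaluates bucket $(v,a)$ as follows:

1. If $v$ is not flagged, the bucket is empty.
2. Otherwise, explore the component $K$ of $v$ in the leftover subgraph, testing all $2d$ incident edges at every vertex reached.
3. Let $\rho$ be the rank of $v$ among the vertices of $K$. The bucket holds the leftover of rank $\rho\theta+a$ in $K$, or is empty if there is none. Ranks start at zero.

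If $K$ has $v_K$ vertices, this takes time $O(d^2v_K^2)$ using plain lists. No leftover appears in two buckets.

Call the group *overloaded* if more than $N/L^2$ vertices are flagged. If it is not overloaded, then (2) shows that each component $K$ has at most
$$d\,v_K\,(v_K/N+L^{-2})\le\theta v_K$$
edges. Hence **every leftover of a group that is not overloaded lies in exactly one virtual bucket.** This fact does not depend on any random choice.

**Theorem 5.** *A randomized CRCW PRAM can preprocess $n$ weights with $O(1)$ span and $O(n)$ work and space such that, w.h.p., the result is an exact sampler with constant expected query time.*

*Proof.* Every step has constant span, and each item needs one PE for its own actions. Group $j$ needs $O(mQ^3+N)=O(n/\sqrt L)$ further PEs and cells, plus $O(\sqrt n)$ for Lemma 3. The first bound decreases geometrically, and neither depends on the input. We can therefore reserve fixed ranges of PEs and cells of total size $O(n)$. A PE finds its range from its index in constant time.

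Assume that the maximum is correct and that the conclusions of Lemma 2 hold. By Lemma 6 below, w.h.p. all items of huge groups are placed and (3) holds for all moderate groups. A moderate group then has at most $N/d^2$ flagged vertices, so it is not overloaded. Thus every item lies in exactly one bucket, and the sampler is exact.

The stored arrays have total capacity $O(n+\sum mL)=O(n)$. The virtual array of a group has capacity $N\theta L\le8n/L$. Hence $M=O(n)=O(W)$. By (3), evaluating a uniform bucket of a virtual array takes expected time
$$O\Big(1+\frac1N\sum_K v_K\cdot d^2v_K^2\Big)=O(1).$$
So a trial takes constant expected time. By Wald's identity, the same holds for a query. ∎

**Lemma 6.** *Suppose that a group has at most $m$ items. If it is huge, then w.h.p. all of them are placed. If it is moderate, then w.h.p. the components formed by its leftovers satisfy*
$$\sum_K v_K^3\le N/d^2. \tag{3}$$

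*Proof.* **Hashing round.** Call an item *unlucky* if another item chooses its cell or its bin finds no injective map. This does not depend on how write conflicts are resolved, and all other items are placed.

An item shares its cell with probability at most $r/Q$. The number of other items in its bin has mean at most $r$. If $r=m$, this number is always below $6r$. If $r=\log Q$, a Chernoff bound shows that it reaches $6r$ with probability at most $2^{-6r}\le1/Q$.

For at most $6r$ occupied cells, a random map is injective with probability at least
$$\prod_{i<6r}\Big(1-\frac{i}{144r}\Big)\ge e^{-r/4}\ge Q^{-1/2}.$$
All $Q$ maps then fail with probability at most $e^{-\sqrt Q}\le1/Q$. Altogether, an item is unlucky with probability at most $(\log Q+2)/Q\le L^{-1/8}/2$, since $j_0$ is large. For a huge group this is below $n^{-1/1600}$, so constantly many rounds place all items w.h.p.

Now let the group be moderate. The number of unlucky items depends on at most $2m$ independent choices: one cell per item and one family of maps per bin. A bin contains at most $Q$ lucky items, so changing one choice changes this number by at most $2Q$. By the bounded differences inequality, more than $mL^{-1/8}$ items remain with probability at most
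$$\exp\big(-mL^{-1/4}/(16Q^2)\big)\le\exp\big(-\Omega(n/L^3)\big).$$
From now on, fix an outcome in which at most $mL^{-1/8}$ items remain.

**Dart round.** Fix a set $I$ of remaining items and one array. Expose the darts of the other items first, and then those of $I$ one by one. Suppose that every dart of $I$ shares its bucket with another dart. Each dart of $I$ that hits an empty bucket is then followed there by another dart of $I$. So at least $|I|/2$ darts of $I$ hit occupied buckets.

Each dart does so with conditional probability at most $L^{-1/8}$. A union bound over the subsets of $I$ bounds the probability of this event by $(2L^{-1/16})^{|I|}\le L^{-|I|/32}$. The arrays are independent, so for $D\ge32\cdot6\cdot39$,
$$\mathbf P[\text{all items of }I\text{ are leftovers}]\le d^{-6|I|}. \tag{4}$$

**Components.** A connected set of $s$ edges is traced by a closed walk of length $2s$, so there are at most $N(2d)^{2s}$ such sets. Let $Y_s$ count the components with exactly $s$ edges, and put $\mu_s=Nd^{-3s}$. Distinct components are edge-disjoint. Hence (4) gives, for every integer $y\ge1$,
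$$\mathbf P[Y_s\ge y]\le\frac{\big(N(2d)^{2s}d^{-6s}\big)^y}{y!}\le\frac{\mu_s^y}{y!}.$$
For $y\ge6\mu_s$ this is at most $2^{-y}$. So w.h.p. $Y_s\le6\mu_s+\log^2n$ for all $s\le\log^2n$. Taking $y=1$ shows that w.h.p. $Y_s=0$ for all larger $s$. Therefore
$$\sum_Kv_K^3\le\sum_s(s+1)^3Y_s=O(N/d^3+\log^{10}n).$$
This is at most $N/d^2$, because $j_0$ is large and $N/d^2\ge n/d^3\ge n^{0.4}$. ∎

## 6 Removing the Error Probability (Las Vegas)

Two failures of the construction above can be detected in constant time: a wrong maximum, and an unplaced item in a huge group. In these cases we abort and set a bit that tells queries to sample by scanning the input. In all other cases the table is well formed, and the only items that can be missing from it are leftovers of overloaded groups. We let the queries detect overload.

**Preprocessing.** Write $N_j$ for the value of $N$ in moderate group $j$. Then $N_{j+1}$ divides $N_j$, and $N_j\le n/4^j$. Set $Z_j[v]=1$ if $v$ has a flagged neighbor in $G(N_j,12j)$, and $Z_j[v]=0$ otherwise. Besides Lemma 3, this takes constant span and work $O(N_jL^{36})=O(n/L^3)$. We also compute
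$$Z_j^*[v]=\bigvee_{i\ge j}Z_i[v\bmod N_i],$$
where $i$ ranges over moderate groups.

**Guard.** The *test* for group $j$ starts a counter at one and repeats the following step. It draws $L^3$ independent uniform vertices, increments the counter if any of them is flagged, and decrements it otherwise. The test passes when the counter reaches zero. It raises an *alarm* when the counter reaches $n$.

The *guard* draws a uniform $z\in0..N_{j_0+1}-1$. It runs the tests for the moderate groups $j=j_0+1,j_0+2,\dots$ for as long as $Z_j^*[z\bmod N_j]=1$. It passes if there is no alarm. Let $\pi$ be the probability of this event for the data structure at hand.

**Guarded trials.** Each trial first runs the guard. If the guard passes, an ordinary trial follows. After an alarm, we count the flags and reject if no group is overloaded.

If some group is overloaded, we determine the missing items by brute force. We also compute the rational number $\pi$ exactly, by enumerating $z$ and applying the gambler's ruin formula to each test. If $\pi=0$, we sample directly from the input. Otherwise, we return each missing item $i$ with probability $\frac{\pi}{1-\pi}\cdot\frac{w_i}{M}$ and reject with the remaining probability.

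**Theorem 7.** *A randomized CRCW PRAM can build a sampler that is always exact, using $O(n)$ work and $O(\alpha(n))$ span. W.h.p., its expected query time is constant.*

*Proof.* **Exactness.** If no group is overloaded, then no item is missing and $\pi>0$. A guarded trial returns item $i$ with probability $\pi w_i/M$.

Otherwise, let $j$ be the largest overloaded group. In $G(N_j,12j)$, no edge leads from $X=\{v:Z_j[v]=0\}$ to the set $Y$ of flagged vertices. By (2), $|X||Y|\le N_j^2/L^4$, so $|X|\le N_j/L^2$. If $z\bmod N_j\notin X$, the guard can pass only if test $j$ passes. That test decrements with probability at most $(1-L^{-2})^{L^3}\le e^{-L}$, so it passes with probability at most $2e^{-L}$. Thus
$$\pi\le L^{-2}+2e^{-L}\le1/(2L).$$
The missing weight is at most $nL\le ML$, so the probabilities used after an alarm sum to at most one. If $\pi>0$, every item, stored or missing, is again returned with probability $\pi w_i/M$. If $\pi=0$, every query samples directly from the input.

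**Query time.** W.h.p., the events in the proof of Theorem 5 hold. In each moderate group, at most a fraction $L^{-78}$ of the vertices is then flagged. So at most a fraction $L^{-42}$ of the bits of $Z_j$ is set, and test $j$ runs with probability at most $2L^{-42}$.

The counter increments with probability at most $1/3$. The test therefore takes expected time $O(L^3)$ and raises an alarm with probability at most $2^{1-n}$. An alarm costs $O(n)$ time, since no group is overloaded. Summing over $j$, the guard adds constant expected time to a trial, and $\pi\ge1/2$.

**Span.** It remains to compute $Z^*$. Let $r^*\le\alpha(n)$ be the least $r$ with $A_r(2)\ge\lceil\log n\rceil$. In $r^*$ rounds, Lemma 1 finds $r^*$ and tabulates $A_1,\dots,A_{r^*}$ and their iterates, with values capped at $\lceil\log n\rceil$. For moderate groups $j\ge r^*$, define
$$Z_j^r[v]=\bigvee_{j\le i<A_r(j)}Z_i[v\bmod N_i].$$
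An entry of $Z_j^1$ is an OR of at most $j$ known bits. An entry $Z_j^{r+1}[v]$ is the OR of the at most $j$ bits $Z_i^r[v\bmod N_i]$ with $i=j,A_r(j),\dots,A_r^{(j-1)}(j)$.

Each value of $r$ thus needs constant span and work $O(\sum_{j\ge r^*}jN_j)=O(n/2^{r^*})$. After $r^*$ rounds we have $Z_j^{r^*}=Z_j^*$. The fewer than $r^*$ remaining arrays are computed in descending order from $Z_j^*[v]=Z_j[v]\vee Z_{j+1}^*[v\bmod N_{j+1}]$. The total work is $O(n)$. ∎

## 7 Lower Bounds

### 7.1 Exclusive Writes

**Theorem 8.** *Suppose that a randomized CREW PRAM builds, on every input and with probability at least $2/3$, an exact sampler with constant expected query time. Then its span is $\Omega(\log n)$.*

*Proof.* Given bits $z_i$, use the weights $1+n^2z_i$. Draw one item and output its bit. Output zero if the query exceeds 100 times its expected time bound. If all bits are zero, so is the output. Otherwise the output is one with probability at least $\frac23(0.99-1/n)>0.6$. Two repetitions compute OR with error below $1/3$. This requires $\Omega(\log n)$ steps on a randomized CREW PRAM [7]. ∎

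### 7.2 Worst-Case Queries

**Theorem 9.** *Suppose that a randomized CRCW PRAM with polynomially many PEs builds, on every input in $\{1,2\}^n$ and with probability at least $2/3$, an exact sampler whose queries never probe more than $n^{1/3}$ cells. Then its span is $\Omega(\log n/\log\log n)$.*

*Proof.* Suppose that the span is $T\le\varepsilon\log n/\log\log n$ for a small constant $\varepsilon$. Set $w_1=1$. Fix the random choices of the preprocessing so that it succeeds for at least $2/3$ of the settings of the other weights.

All memory bits are computed by an unbounded fan-in circuit of polynomial size and depth $h=O(T)$ [21]. Here each word operation is written as a DNF of polynomial size. We use the standard consequence of the switching lemma [10]: leave each variable free with probability $(C\log n)^{-h}$, for a suitable constant $C$, and fix the others uniformly. Then, with probability $1-o(1)$, every gate has a decision tree of depth $O(\log n)$.

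With probability $1-o(1)$, the number $m$ of free variables is at least $n^{0.9}$. By averaging, with probability at least $1/6$ the successful inputs form a set $G$ of density at least $0.6$ in the remaining cube. Fix a restriction with all three properties.

Use variables $y\in\{\pm1\}^m$, so that $W=a+\frac12\sum_i y_i$ for some constant term $a$. Let $P(y)$ be the probability that the query returns item 1 within $n^{1/3}$ probes. It is an average of decision trees of depth $O(n^{1/3}\log^2n)$, so $\deg P=o(\sqrt m)$. Exactness gives $PW=1$ on $G$.

Let $R$ be a nonzero multilinear polynomial of least degree that vanishes outside $G$. For a small constant $\gamma>0$, there are more than $0.4\cdot2^m$ monomials of degree at most $m/2-\gamma\sqrt m$. Hence $\deg R\le m/2-\gamma\sqrt m$. The multilinear polynomial $R'$ representing $RP$ vanishes outside $G$ and satisfies $WR'=R$ on the whole cube. So it is nonzero, and its degree $k$ is below $m/2$.

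The degree-$(k+1)$ part of $WR'$ is obtained by applying $\frac12U$ to the degree-$k$ part of $R'$, where $U$ maps the monomial $y_S$ to $\sum_{i\notin S}y_{S\cup\{i\}}$. In degree $k$ we have $U^{\mathsf T}U-UU^{\mathsf T}=(m-2k)I$, so $U$ is injective there. Thus $\deg R=k+1>\deg R'$, contradicting the choice of $R$. ∎

### 7.3 Las Vegas Preprocessing

We will raise the weights of a small set of items until they dominate the distribution. The set is chosen so that frequently read cells do not change. A fast query is then unlikely to notice the difference.

**Theorem 10.** *Fix constants $c$ and $t$. Suppose that a randomized CRCW PRAM with $cn$ PEs always builds an exact sampler. Suppose also that on every input with weights in $1..n$, with probability at least $2/3$, it stops within $T$ steps and its sampler probes at most $t$ cells in expectation. Then $T=\Omega(\alpha(n))$.*

We need two lemmas. A step consists of a read, a local computation, and a write. The *history* of a cell or PE is the sequence of its contents or states.

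**Lemma 11.** *Let a deterministic CRCW PRAM with $cn$ PEs run for $T$ steps, and let $b\ge\max(c,3)T$ be a sufficiently large integer. Suppose that the inputs are independent, and that each is constant or takes two values with probability at least $b^{-6}$ each. Then one can adaptively reveal at most $n/b^4$ inputs in expectation such that, afterwards, the history of every cell depends on at most $A_3(b)$ unrevealed inputs.*

*Proof.* Suppose that before some step every history depends on at most $k$ unrevealed inputs. Initially $k=1$. A PE can read from at most $2^k$ addresses, so after reading it depends on at most $k'=k+k2^k$ inputs. It can then write to at most $2^{k'}$ addresses.

Put $B=b^5k'(2b^6)^{k'}$. A cell with at most $B$ possible writers depends on at most $k+Bk'$ inputs after the step.

There are at most $cn2^{k'}/B$ other cells. For each of them, take the PE of highest priority that might still write there, and reveal the inputs it depends on. Repeat until such a PE does write there or none is left. The new content is then either fixed or equal to the old content. Each attempt succeeds with conditional probability at least $b^{-6k'}$. The expected number of inputs revealed in this step is therefore at most
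$$\frac{cn2^{k'}}{B}\cdot k'b^{6k'}=\frac{cn}{b^5}\le\frac{n}{Tb^4}.$$
With $u=\max(k,b)$ and $b$ large, we have $k+Bk'\le2^{2^{2^u}}$. After $T$ steps the bound is at most $A_2^{(3T)}(b)\le A_3(b)$. ∎

**Lemma 12.** *Let $b_0\ge2$ be an integer and let $\varphi:\mathbb N\to[0,b_0]$ be nonincreasing. For every $r\ge0$ there are integers $b_1,\dots,b_r,F$ such that $A_4(b_r)\le F\le A_{2r+4}(b_0)$ and, for $0\le i<r$,*
$$b_{i+1}\ge b_i^3,\qquad\varphi(b_{i+1})-\varphi(F)\le b_i^{-3}.$$

*Proof.* For $r=0$, take $F=A_4(b_0)$. To pass from $r$ to $r+1$, put $u_0=b_0^3$ and $u_{i+1}=A_{2r+4}(u_i)$. Some $i<b_0^4$ satisfies $\varphi(u_i)-\varphi(u_{i+1})\le b_0^{-3}$. Set $b_1=u_i$ and apply the induction hypothesis starting from $b_1$. It gives $F\le u_{i+1}$, so $\varphi(b_1)-\varphi(F)\le b_0^{-3}$. Finally, $u_{i+1}\le A_{2r+5}(b_0^4)\le A_{2r+6}(b_0)$. ∎

*Proof of Theorem 10.* We may assume that the machine preserves its input and signals termination in a fixed cell. Stop it after $T$ steps, and let a query scan the input if the signal is absent. The extra probe is absorbed in $t$.

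**Loads.** Draw an input $x$ with independent entries. An entry equals $2^j$ with probability $4^{-j}$ for $1\le j\le\log n$, and equals 1 otherwise. Its mean is at most 2. Call $x$ *good* if its sampler makes at most $t$ probes in expectation. Fix the random choices of the preprocessing so that $x$ is good with probability at least $2/3$. The sampler remains exact on *every* input.

The *load* of a cell is the number of times it is read during the preprocessing of $x$. If $x$ is good, we add $n$ times the probability that a query probes the cell. The total load is at most $(cT+t)n$. Let $n\varphi(f)$ be the expected total load of the cells whose load exceeds $f$.

Put $b_0=KT$ for a large integer $K$ depending on $c$ and $t$. Apply Lemma 12 with $r=T+1$, and write $b=b_{T+1}$. Then $F\le A_{2T+6}(b_0)\le A_{2T+4+b_0}(2)$. Suppose, for a contradiction, that $2T+4+b_0<\alpha(n)$. It follows that
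$$n>F\ge A_4(b)\ge b^5A_3(b).$$

**A second input.** Choose $j$ with $b^4\le2^j<2b^4$. We can generate $x$ in two stages. First declare each position *free* with probability $b^{-3}$. A free position gets weight $2^j$ with probability $b^34^{-j}\in[b^{-6},1/2]$, and weight 1 otherwise. A position that is not free gets weight $2^i$ with probability $4^{-i}/(1-b^{-3})$ for $1\le i\le\log n$, $i\ne j$, and weight 1 otherwise.

Condition on the set of free positions and on all other weights, and apply Lemma 11. At most $bn/F$ cells have load above $F$. Together, their histories depend on at most $bnA_3(b)/F\le n/b^4$ unrevealed positions. Let $S$ consist of the free positions that are neither revealed nor among these. Obtain $y$ from $x$ by setting all weights in $S$ to $2^j$. Every cell with load above $F$ has the same history on $x$ and $y$.

**Propagation.** Call a cell *dirty* once its histories on $x$ and $y$ differ. After $\tau$ steps, let $\kappa_\tau n$ be the expected number of dirty cells and $\lambda_\tau n$ their expected total load. We have $\kappa_0\le b^{-3}$. No dirty cell has load above $F$, so for $f\le F$,
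$$\lambda_\tau\le f\kappa_\tau+\varphi(f)-\varphi(F).$$
A PE behaves identically in both runs until it reads a dirty cell, and that read is counted in the load. It writes to at most $2T$ cells in the two runs together. Hence
$$\kappa_{\tau+1}\le\kappa_0+2T\lambda_\tau.$$
We claim that $\kappa_\tau\le b_{T+1-\tau}^{-2}$. This holds for $\tau=0$. Given the claim for $\tau$, put $i=T-\tau$ and $f=b_{i+1}$. Then
$$\lambda_\tau\le b_{i+1}^{-1}+b_i^{-3}\le2b_i^{-3},\qquad\kappa_{\tau+1}\le(4T+1)b_i^{-3}\le b_i^{-2}.$$
This proves the claim and gives $\lambda_T\le2b_0^{-3}$.

**Contradiction.** By Markov's inequality, $x$ has total weight at most $40n$ with probability at least $0.95$. By Markov's and Chebyshev's inequalities, each of the following events has probability at least $0.99$ when $K$ is large:

- At least $\frac34n/b^3$ positions are free.
- At most $\frac18n/b^3$ positions are revealed.
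- The free positions have total weight at most $n/10$ in $x$. (The expectation is at most $2n/b^3$.)
- The dirty cells have total load at most $n/10$ after step $T$.

So for some outcome, $x$ is good and all these events hold. Then $|S|\ge n/(2b^3)$. On input $x$, whose total weight is at least $n$, a query returns an item of $S$ with probability at most $0.1$. On input $y$, the set $S$ has weight at least $bn/2$ and the other items have weight at most $40n$, so this probability is at least $0.9$.

However, two queries with the same random choices agree unless the query on $x$ probes a dirty cell. By the definition of load, that happens with probability at most $0.1$. This contradiction shows that $(K+2)T+4\ge\alpha(n)$. ∎

## 8 Conclusions and Future Work

Preprocessing for weighted sampling is possible with linear work and constant span, and each stricter requirement in Table 1 has a tight superconstant bound. The constants in Sections 5 and 6 are very large, so these algorithms are theoretical results. Their query bounds hold in expectation. A batch of $k$ samples therefore takes expected work $O(k)$, but we do not claim the constant span that alias tables give for such a batch.

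Deterministic CRCW preprocessing with constant expected query time remains open. Theorems 4 and 10 place its optimal span between $\Omega(\alpha(n))$ and $O(\log n/\log\log n)$. Another question is whether virtual buckets can also speed up preprocessing for sampling without replacement.
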